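# Sharp criteria for the transition from dispersive to Gaussian transport with an arbitrary trap distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition from dispersive to Gaussian transport with increasing sample thickness is treated for an arbitrary density of localized states. The transient current is proved to be nonincreasing for every such density, whereas a faster than exponential cutoff of the waiting times destroys this property. The uniform distance between the current and the best error-function curve lies between $c\Lambda$ and $8\Lambda$, where $\Lambda$ is an explicit functional of the trap distribution and $c>0$ is an absolute constant. A second, weaker condition is necessary and sufficient for a plateau. Both criteria are evaluated for truncated Lévy statistics and Gaussian disorder and are related to the ac conductivity.

**Keywords:** truncated Lévy distribution, multiple trapping, transient current, subordinator, Berry–Esseen inequality

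## 1. Introduction

Time-of-flight experiments on disordered semiconductors show currents of two kinds. In normal transport the current stays on a plateau and then falls along an error function. In dispersive transport it decays as $t^{-1+\alpha}$ before the transit time and as $t^{-1-\alpha}$ after it (Scher and Montroll, 1975). A single material can pass from the second behaviour to the first when the sample is made thicker or the voltage is lowered (Bässler, 1993).

Sibatov and Uchaikin (2010) explained this scale effect by truncated Lévy statistics. For a waiting time tail $t^{-\alpha}e^{-\gamma t}$ they derived a fractional transport equation, and found quasi-Gaussian currents when the transit time greatly exceeds $1/\gamma$. They also raised the question of which features of the trap distribution produce the effect.

The aim of this paper is to answer that question for every density of states, with estimates valid at finite thickness. There are three results.

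1. In a homogeneous sample, multiple trapping never produces a rising current. A faster than exponential cutoff of the waiting times always does so in thick samples (Theorem 1).
2. One number $\Lambda$ measures the distance of the current from the Gaussian form, both from above and from below. The constants do not depend on the material, thickness or field, and no moment or power-law assumption is needed (Theorem 2).
3. Another number $\eta\le2\Lambda$ decides whether the current has a plateau (Theorem 3). For Gaussian disorder there is a wide range of thicknesses with a plateau but no Gaussian front.

## 2. Dispersive transport and limit theorems

Truncated Lévy laws go back to Mantegna and Stanley (1994) and Koponen (1995). Their stable and Gaussian limits were established for broad classes by Rosiński (2007), and random walks converging to such laws were studied by Chakrabarty and Meerschaert (2011). Tempered transport equations were developed by Stanislavsky et al. (2008) and applied numerically to transient currents by Morgado and Morgado (2020).

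For arbitrary traps, the Laplace transform of the current has been known since Schmidlin (1977) and Noolandi (1977). Sibatov and Uchaikin (2013) computed currents for several densities of states. They took a plateau as a sign of Gaussian transport and obtained current maxima from inhomogeneous trap profiles.

Two-sided bounds in the central limit theorem are due to Rozovskii (1978), Hall (1982), and Hall and Barbour (1984). We borrow from this work the idea of isolating the leading error term with test functions. Those bounds concern distribution functions. The current is a density, so they do not control it pointwise.

The missing ingredient is monotonicity. Brown (1980) proved that a decreasing failure rate makes the renewal function concave, and Hawkes (1977) gave the corresponding result for subordinators. These statements describe an infinitely thick sample. We extend them to finite thickness by an induction modelled on the argument of Kaluza (1928). To our knowledge, this extension and the two-sided estimate for the current are new.

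## 3. The trapping model and the transport equation

Let $n_c$ and $n$ be the free and total carrier concentrations. Free carriers have drift velocity $v>0$, diffusion coefficient $D\ge0$ and mean capture time $\tau_0$. A capture lasts longer than $t$ with probability $\Psi(t)$. Then

$$
n=n_c+\tau_0^{-1}\Psi*n_c,\qquad \partial_tn+\partial_xj=0,\qquad j=vn_c-D\,\partial_xn_c .
$$

A unit charge is injected at $x=0$, so $j(0,t)=\delta(t)$. The decaying solution on $x>0$ has Laplace transform $\hat j=e^{-x\Phi(s)}$, where

$$
v\Phi+D\Phi^2=\Phi_0(s):=s+s\hat\Psi(s)/\tau_0. \tag{1}
$$

Neglecting free carriers in $n$ removes the first term of $\Phi_0$. The choice $\Psi(t)=(c_0t)^{-\alpha}e^{-\gamma t}/\Gamma(1-\alpha)$ then gives the equation of Sibatov and Uchaikin (2010). As in their work, the current in a sample of thickness $L$ is $I(t)=L^{-1}\int_0^Lj\,dx$. For $D>0$ this treats the collecting electrode as transparent.

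The function $\varphi=L\Phi$ is a Bernstein function:

$$
\varphi(s)=t_0s+\int_0^\infty(1-e^{-sy})\,\nu(dy)=s\hat M(s), \tag{2}
$$

$$
M(dy)=t_0\delta_0(dy)+N(y)\,dy,\qquad N(y)=\nu(y,\infty).
$$

We assume $\nu\ne0$. For $D=0$ we have $N=(L/l)\Psi$ with $l=v\tau_0$. Thus $N(y)$ is the mean number of captures per transit that last longer than $y$.

The flux at depth $\theta L$ is the law of $S_\theta$, where $(S_\theta)$ is a subordinator with $\mathsf Ee^{-sS_\theta}=e^{-\theta\varphi(s)}$. We write $S=S_1$ for the transit time. The collected charge $Q$ is a probability distribution function:

$$
Q(t)=\int_0^1\mathsf P(S_\theta\le t)\,d\theta,\qquad \hat Q(s):=\int_{[0,\infty)} e^{-st}Q(dt)=\frac{1-e^{-\varphi(s)}}{\varphi(s)}. \tag{3}
$$

The current $I$ is its right derivative. All results below use only (2) and (3).

Our standing condition is

$$
N\text{ is log-convex on }(0,\infty). \tag{LC}
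$$

It holds for multiple trapping with **any** density of states, with or without diffusion. Indeed, $\Psi$ is then a mixture of exponentials, so $\Phi_0$ is a complete Bernstein function. The root of (1) is a complete Bernstein function of $\Phi_0$, and this class is closed under composition (Schilling et al., 2012, Ch. 7). Hence $N$ is completely monotone and therefore log-convex. The same argument covers the tail $t^{-\alpha}e^{-\gamma t}$.

## 4. Truncated waiting times and monotonicity of the current

**Theorem 1.**

(a) *Under (LC), $Q$ is concave at every thickness. In particular, $I$ is nonincreasing and $tI(t)\le1$.*

(b) *If $\int_0^\infty e^{\lambda y}N(y)\,dy<\infty$ for all $\lambda$, then $Q$ is not concave on $(0,\infty)$ for any sufficiently large $L$.*

*Proof of (a).* We begin in discrete time. Let $X\ge1$ be an integer waiting time whose tail $F_k=\mathsf P(X>k)$, $k\ge0$, is positive and log-convex. Put $f_k=\mathsf P(X=k)$. Then $h_k=f_k/F_{k-1}$ is nonincreasing. In terms of generating functions, define

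$$
u^{(n)}=1+f+\dots+f^{n-1},\qquad d^{(n)}=1-(1-z)u^{(n)}.
$$

Thus $d^{(n)}_0=0$ and $d^{(n)}_k=u^{(n)}_{k-1}-u^{(n)}_k$ for $k\ge1$. We claim that all these coefficients are nonnegative. This is true for $d^{(1)}=z$.

The relations $u^{(n+1)}=1+fu^{(n)}$ and $(1-z)F=1-f$ give

$$
d^{(n+1)}=z-f+fd^{(n)},\qquad Fd^{(n)}=F-1+f^n .
$$

Suppose the claim holds for $n$. We have $d^{(n+1)}_1=1-f_1\ge0$. For $k\ge2$, use $f_j\ge h_kF_{j-1}$ for $j\le k$, and then the coefficient of $z^{k-1}$ in the second identity:

$$
d^{(n+1)}_k\ge-f_k+h_k\sum_{j=1}^kF_{j-1}d^{(n)}_{k-j}\ge-f_k+h_kF_{k-1}=0 .
$$

This proves the claim.

Now let $t_0>0$. Put $b_k=M[k\varepsilon,(k+1)\varepsilon)$ and $F_k=b_k/b_0$. This sequence decreases to zero. It is log-convex by (LC) and the Cauchy–Schwarz inequality, since the atom $t_0$ only increases $b_0$. As $\varepsilon\to0$,

$$
1-\mathsf Ee^{-s\varepsilon X}=(1-e^{-s\varepsilon})\sum_kF_ke^{-sk\varepsilon}=\frac{\varepsilon}{b_0}\,[\varphi(s)+o(1)].
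$$

Take $n=\lfloor b_0/\varepsilon\rfloor\to\infty$. Then $n^{-1}u^{(n)}(e^{-s\varepsilon})\to\hat Q(s)$.

Spread the mass $u_k^{(n)}/n$ uniformly over $[k\varepsilon,(k+1)\varepsilon)$. By the claim, the resulting distribution functions are concave. They converge weakly to $Q$, so $Q$ is concave. The case $t_0=0$ follows by letting $t_0\downarrow0$.

*Proof of (b).* As $L\to\infty$, $LQ$ increases to a function $U$ with Laplace–Stieltjes transform $1/(s\,m(s))$. Here $m=\hat M/L$ does not depend on $L$, is entire, and is positive on the real axis.

Suppose that $Q$ is concave for arbitrarily large $L$. Then $U$ is concave, and its derivative $u$ decreases to $1/m(0)$. For $s>0$,

$$
\int_0^\infty e^{-st}\Big[u(t)-\frac1{m(0)}\Big]dt=\frac1s\Big[\frac1{m(s)}-\frac1{m(0)}\Big]-U(0).
$$

The Laplace transform of a nonnegative function is singular at its abscissa of convergence (Widder, 1941, Ch. II, §5). The right side is analytic at every real $s$, so the identity holds for all real $s$.

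As $s\to-\infty$, the right side tends to $-U(0)\le0$, while the left side is nonnegative and cannot decrease. Both sides therefore vanish identically and $U(0)=0$. This makes $m$ constant, contrary to $\nu\ne0$. ∎

Part (b) is related to the known fact that a subordinator with bounded jumps is not special (Schilling et al., 2012).

For $D=0$ and $\Psi\propto t^{-\alpha}\exp[-(\gamma t)^p]$, the theorem says that the current is monotone at all thicknesses **if and only if $p\le1$**. A sharp cutoff of the waiting times also falls under (b), so sharp and exponential truncation are not interchangeable. A sharp cutoff of the trap *energies* falls under (a).

## 5. Scale effect: the distance from the Gaussian regime

Define

$$
m_k(r)=\int\min(1,y/r)^k\,\nu(dy)=\frac{k}{r^k}\int_0^ry^{k-1}N(y)\,dy .
$$

From now on we assume (LC) and $N(0+)>1$. The latter means more than one capture per transit on average. The function $m_2$ decreases continuously from $N(0+)$ to $0$. We define the front width $w$, the time of flight $T$ and two dimensionless numbers by

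$$
m_2(w)=1,\qquad T=M[0,w]=t_0+w\,m_1(w),\qquad \Lambda=m_3(w),\qquad \eta=m_2(T). \tag{4}
$$

The Cauchy–Schwarz inequality gives $1\le m_1(w)m_3(w)$. Together with the definitions, this yields

$$
N(w)\le\Lambda\le1,\qquad w/T\le\Lambda,\qquad (w/T)^2\le\eta\le(w/T)^2+N(w)\le2\Lambda. \tag{5}
$$

The current of Gaussian transport is $G_{T,w}/T$, where

$$
G_{T,w}(t)=\tfrac12\operatorname{erfc}\frac{t-T}{\sqrt2\,w}.
$$

The error of the best fit of this form is

$$
\Delta=\inf_{T_1,w_1>0}\ \sup_{t\ge T_1/2}\big|T_1I(t)-G_{T_1,w_1}(t)\big| .
$$

Short times are omitted because of the initial spike of the current.

**Theorem 2.** *For every sample,*

$$
|TI(t)-G_{T,w}(t)|\le8\Lambda\qquad(t\ge2w). \tag{6}
$$

*Moreover, there is an absolute constant $c>0$ such that*

$$
c\Lambda\le\Delta\le8\Lambda. \tag{7}
$$

Thus a family of samples reaches the Gaussian regime exactly when $\Lambda\to0$, and no choice of fitting parameters improves the order of the error.

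### 5.1 Auxiliary estimates

Write $H(t)=\mathsf P(S>t)$. The notation $\asymp$ means that a ratio is bounded above and below by positive constants.

**Lemma 1.** *For $r>0$ and almost every $t>r$,*

$$
0\le H(t)-\int_{[0,r]}I(t-y)\,M(dy)\le N(r). \tag{8}
$$

*Proof.* By (2) and (3), $\hat H=(1-e^{-\varphi})/s=\hat M\hat Q$, so $H(t)\,dt=M*Q$. On $(r,\infty)$ the density of $M$ is at most $N(r)$, and $Q$ has mass one. ∎

The consequences of (8) below extend to all $t$ by right continuity.

**Lemma 2.** *For $\theta>0$,*

$$
\sup_t\big|\mathsf P(S_\theta>t)-G_{\theta T,\sqrt\theta w}(t)\big|\le\Big(\theta+\frac1{2\sqrt\theta}\Big)\Lambda .
$$

*Proof.* Replace every jump $y$ by $\min(y,w)$. This changes $S_\theta$ with probability at most $\theta N(w)\le\theta\Lambda$. The new variable has cumulants $\kappa_1=\theta T$, $\kappa_2=\theta w^2$ and $\kappa_3=\theta\Lambda w^3$.

A compound Poisson variable with positive jumps is within Kolmogorov distance $0.3051\,\kappa_3/\kappa_2^{3/2}$ of the normal law with the same mean and variance (Korolev and Shevtsova, 2009). This bound extends to infinite $\nu$ by removing the small jumps and passing to the limit. ∎

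**Lemma 3.** *Suppose that $\varphi(s)\to s$ for all $s>0$ along a sequence of samples. Then $M[0,r]\to1$, $N(r)\to0$ and $m_2(r)\to0$ for every $r>0$. Also $w\to0$ and $T\to1$.*

*Proof.* Since $\hat M\to1$, $M$ converges vaguely to $\delta_0$. Now use

$$
N(r)\le\frac2rM(r/2,r],\qquad m_2(r)=\frac2{r^2}\int_{[0,r]}y\,M(dy).
$$

The limit of $m_2$ gives $w\to0$. Since $N(w)\le1$, we have $0\le M[0,1]-T\le\varepsilon+N(\varepsilon)$ for every $\varepsilon>0$ once $w<1$. Hence $T\to1$. ∎

Fix a smooth function $\chi\ge0$ with support in $[1,2]$ and integral one. Set

$$
A(r)=\int\chi(\xi)\operatorname{Re}\big[4\varphi(i\xi/r)-\varphi(2i\xi/r)\big]d\xi,
$$

$$
B(r)=\int\chi(\xi)\operatorname{Im}\big[2\varphi(i\xi/r)-\varphi(2i\xi/r)\big]d\xi .
$$

**Lemma 4.** *We have $m_3(r)\asymp A(r)+|B(r)|$, with constants depending only on $\chi$.*

*Proof.* Take $r=1$. Then $A=\int k_1\,d\nu$ and $B=\int k_2\,d\nu$, where

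$$
k_1(y)=2\int\chi(\xi)(1-\cos\xi y)^2d\xi,\qquad k_2(y)=2\int\chi(\xi)\sin\xi y\,(1-\cos\xi y)\,d\xi .
$$

The function $k_1$ is continuous and positive for $y>0$. It is of order $y^4$ at zero and tends to $3$ at infinity. Hence $k_1\asymp\min(1,y)^4$.

The function $k_2$ is bounded and equals $c_3y^3+O(y^5)$ near zero, with $c_3=\int\chi\xi^3\,d\xi\ge1$. It follows that $0\le A\le Cm_3$ and $|B-c_3m_3|\le CA$. ∎

### 5.2 The upper bound

Write $G=G_{T,w}$. By Lemma 2, $|H-G|\le\epsilon:=\frac32\Lambda$. Monotonicity of $I$ and (8) with $r=w$ give

$$
TI(t)\le H(t)\le G(t)+\epsilon\qquad(t>w). \tag{9}
$$

For the opposite inequality, put $a=w^2/T\le\Lambda w$. Since $\int_0^wyN(y)\,dy=w^2/2$, we have $M(a,w]\le T/2$. Thus $q:=M[0,a]/T\ge\frac12$.

Let $t>2w$, and apply (8) at time $t+a$ with $r=w$. For $y\le a$, use $I(t+a-y)\le I(t)$. For $a<y\le w$, use (9) and $|G'|\le0.4/w$. This gives

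$$
G(t+a)-\epsilon\le q\,TI(t)+(1-q)[G(t+a)+\epsilon]+\frac{0.4}{wT}\cdot\frac{w^2}2+N(w).
$$

By (5), the last two terms add up to at most $1.2\Lambda$. Therefore

$$
TI(t)\ge G(t+a)-3\epsilon-2.4\Lambda\ge G(t)-7.3\Lambda ,
$$

which proves (6).

If $\Lambda\le\frac14$, then $2w\le T/2$, so $\Delta\le8\Lambda$. If $\Lambda>\frac14$, then $tI(t)\le1$ gives $\Delta\le2<8\Lambda$.

### 5.3 The lower bound

Suppose that no constant $c$ exists. Then there is a sequence of samples and fits $G_1=G_{T_1,w_1}$ whose errors $\Delta_1$ satisfy $\Delta_1/\Lambda\to0$. In particular, $\Delta_1\to0$. We pass to subsequences freely.

**Step 1: the current tends to a rectangle.** Choose the time unit so that $T_1=1$. We may assume that $w_1\to w_\infty\in[0,\infty]$ and that $Q\to Q_\infty$ vaguely on $[0,\infty)$. The bound $I(4)\le\frac14$ excludes $w_\infty=\infty$.

On $(\frac12,\infty)$, $Q_\infty$ has density $G_{1,w_\infty}$, understood as $\mathbf 1_{t<1}$ if $w_\infty=0$. In particular, $0<\hat Q_\infty(s)<1$. By (3), $\varphi$ converges to a finite, positive Bernstein function

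$$
\varphi_\infty(s)=p+t_\infty s+\int(1-e^{-sy})\,\nu_\infty(dy),\qquad p\ge0,
$$

and (3) holds for the limits.

Suppose that $\lambda=\nu_\infty(y_0,\infty)>0$ for some $y_0>0$. Counting jumps larger than $y_0$ that occur before $\theta=\frac12$ gives

$$
Q_\infty(ky_0,\infty)\ge\tfrac12e^{-p-\lambda/2}\frac{(\lambda/2)^k}{k!}=e^{-O(k\ln k)}.
$$

This is incompatible with the tail of $G_{1,w_\infty}$. So $\nu_\infty=0$, and $Q_\infty$ has density $t_\infty^{-1}e^{-pt/t_\infty}\mathbf 1_{t<t_\infty}$. Comparing the two densities gives $w_\infty=0$, $t_\infty=1$ and $p=0$. Thus $\varphi(s)\to s$, and Lemma 3 applies.

**Step 2: the fitted parameters approach those in (4).** Put $a=w^{3/2}$. Since $M(a,w]\le w^2/(2a)\to0$, Lemma 3 gives $M[0,a]\to1$ and $M(a,\frac14]\to0$. Apply (8) with $r=\frac14$, using monotonicity and $I\le2$ on $[\frac12,\infty)$. Uniformly in $t\ge\frac34$,

$$
G_1(t)-o(1)\le H(t)\le G_1(t-a)+o(1). \tag{10}
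$$

Suppose that $w_1/w\to0$ along a subsequence. Then (10) shows that $(S-1)/w\to0$ in probability. Hence $|\mathsf Ee^{i\xi S/w}|\to1$ uniformly for $0\le\xi\le1$. But

$$
-\int_0^1\ln|\mathsf Ee^{i\xi S/w}|\,d\xi=\int\Big(1-\frac{\sin(y/w)}{y/w}\Big)\nu(dy)\ge\frac{m_2(w)}7=\frac17 .
$$

Therefore $w=O(w_1)$ and $a=o(w_1)$. By (10), $(S-1)/w_1$ converges to a standard normal variable.

The convergence criterion for infinitely divisible laws (Kallenberg, 2002, Theorem 15.14) now gives, for every $r>0$,

$$
N(rw_1)\to0,\qquad w_1^{-2}\int_{y\le rw_1}y^2\,\nu(dy)\to1 .
$$

Thus $m_2(rw_1)\to r^{-2}$, and so $w/w_1\to1$. The inequality $\Lambda\le\varepsilon+N(\varepsilon w)$ shows that $\Lambda\to0$. Finally, Lemma 2 gives $(T_1-T)/w\to0$.

**Step 3: the leading error cannot be absorbed by the fit.** Change the time unit so that $w=1$. Then

$$
\tau=T_1-T\to0,\qquad \beta=w_1^2-1\to0,\qquad 1/T\le\Lambda\to0 .
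$$

Taylor's formula in (2) gives, for $1\le\xi\le4$,

$$
\varphi(i\xi)=iT\xi+\xi^2/2+R(\xi),\qquad R(\xi)=O(\Lambda).
$$

Fix a smooth real function $\psi$ supported in $[1,4]$, and put

$$
K(u)=\int\psi(\xi)e^{\xi^2/2-i\xi u}d\xi,\qquad J=T\int K'(t-T)\,Q(dt).
$$

The function $K$ is a Schwartz function. We evaluate $J$ in two ways.

First, (3) gives

$$
J=\int\psi(\xi)\,\frac{i\xi T}{\varphi(i\xi)}\Big[e^{-R(\xi)}-e^{i\xi T+\xi^2/2}\Big]d\xi,\qquad \frac{i\xi T}{\varphi(i\xi)}=1+\frac{i\xi}{2T}+O(\Lambda^2).
$$

After this expansion, two integrations by parts show that the oscillating term contributes $O(T^{-2}+\Lambda^2)=O(\Lambda^2)$. Hence

$$
J=\int\psi(\xi)\Big[1+\frac{i\xi}{2T}-R(\xi)\Big]d\xi+O(\Lambda^2).
$$

Second, the region $t<T_1/2$ contributes $O(T^{-2})$ to $J$, by the rapid decay of $K'$. On the remaining region, $T_1I=G_1+O(\Delta_1)$. Extend the integral of $K'(t-T)G_1(t)$ to the whole line, at a further cost $O(T^{-2})$, and integrate by parts. We obtain

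$$
J=\frac T{T_1}\int\psi(\xi)\,e^{-i\xi\tau-\beta\xi^2/2}\,d\xi+O(\Delta_1+\Lambda^2).
$$

Since $T/T_1=1+O(\tau^2+\Lambda^2)$, comparison of the two expressions yields

$$
\int\psi(\xi)\Big[R(\xi)-i\xi\Big(\tau+\frac1{2T}\Big)-\frac{\beta\xi^2}2\Big]d\xi=O(\Delta_1+\Lambda^2+\tau^2+\beta^2). \tag{11}
$$

Take $\psi=\chi$. The real and imaginary parts of (11) give $|\tau|+|\beta|=O(\Lambda+\tau^2+\beta^2)$, and hence $|\tau|+|\beta|=O(\Lambda)$. The right side of (11) is therefore $o(\Lambda)$.

Now take the real part with $\psi(\xi)=4\chi(\xi)-\frac12\chi(\xi/2)$, which annihilates $\xi^2$. Take the imaginary part with $\psi(\xi)=2\chi(\xi)-\frac12\chi(\xi/2)$, which annihilates $\xi$. These choices give $A(1)=o(\Lambda)$ and $B(1)=o(\Lambda)$, contradicting Lemma 4. Theorem 2 is proved. ∎

### 5.4 The carrier packet

The same number bounds the non-Gaussian part of the packet. The charge beyond depth $\theta L$ at time $T$ is $\mathsf P(S_\theta\le T)$, and

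$$
\sup_{\theta\ge0}\big|\mathsf P(S_\theta\le T)-G_{1,w/T}(\theta)\big|\le C\Lambda
$$

with an absolute constant $C$.

To see this, put $z=(\theta-1)T/w$. For $\frac12\le\theta\le2$, Lemma 2 approximates the charge by $G_{0,1}(z/\sqrt\theta)$ within $3\Lambda$. Removing $\sqrt\theta$ costs $O(z^2e^{-z^2/4}w/T)=O(\Lambda)$. Outside this interval, use monotonicity in $\theta$ and $G_{0,1}(T/2w)=O(w/T)$.

## 6. Scale effect: the plateau and two densities of states

**Theorem 3.** *For a sequence of samples, there are times $T_1$ such that*

$$
T_1I(T_1t)\to\mathbf 1_{t<1}\qquad(t>0,\ t\ne1)
$$

*if and only if $\eta\to0$. In that case $T_1/T\to1$.*

*Proof.* Suppose that the limit holds, and set $T_1=1$. Since $Q$ has mass one, Fatou's lemma shows that it converges to the uniform law on $[0,1]$. By (3), $\varphi(s)\to s$. Lemma 3 then gives $T\to1$ and $\eta\to0$.

Conversely, let $\eta\to0$ and set $T=1$. Then $w\le\sqrt\eta\to0$, and $N(\varepsilon)\le\eta/\varepsilon^2$ for $0<\varepsilon\le1$. The interval $[0,w]$ contributes $1+o(1)$ to $\hat M(s)$, and the rest contributes at most $\varepsilon+N(\varepsilon)/s$. Hence $\varphi(s)\to s$ and $Q(t)\to\min(t,1)$. The functions $Q$ are concave by Theorem 1, so their derivatives converge at every $t\ne1$. ∎

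In the two examples below, we take $D=t_0=0$.

**Truncated Lévy statistics.** Let $\Psi=(c_0t)^{-\alpha}e^{-\gamma t}/\Gamma(1-\alpha)$, and put $\mathcal L=(L/l)(\gamma/c_0)^\alpha$. Evaluating the gamma integrals in (4) gives, as $\mathcal L\to\infty$,

$$
T\sim\frac{\mathcal L}{\gamma},\qquad w\sim\frac{\sqrt{2(1-\alpha)\mathcal L}}{\gamma},\qquad \Lambda\sim\frac{3(2-\alpha)}{\sqrt{8(1-\alpha)\mathcal L}},\qquad \eta\sim\frac{2(1-\alpha)}{\mathcal L}.
$$

As $\mathcal L\to0$, $\Lambda$ tends to $3(2-\alpha)/[2(3-\alpha)]$. Since $\Lambda$ is continuous and positive, Theorem 2 gives

$$
\Delta\asymp\min(1,\mathcal L^{-1/2})
$$

at all thicknesses, with constants depending only on $\alpha$. This proves the transition described by Sibatov and Uchaikin (2010) and gives its exact order. Here the plateau and the Gaussian front develop on the same thickness scale.

**Gaussian density of states.** In a suitable time unit, a waiting time is $\mathcal Ee^{\hat\sigma Z}$. Here $\mathcal E$ is unit exponential, $Z$ is an independent standard normal variable, and $\hat\sigma$ is the energy width divided by the thermal energy. Let $L/l=e^{\kappa\hat\sigma^2}$ with $\kappa>0$ fixed, and let $\hat\sigma\to\infty$.

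**Corollary.** *The current has no plateau limit if $\kappa<\frac12$, and it has one if $\kappa>\frac12$. For $\kappa<2$, $\Delta$ stays bounded away from zero. For $\kappa>2$,*

$$
\frac{\ln\Delta}{\hat\sigma^2}\to\begin{cases}-(\kappa-2)^2/8,&2<\kappa\le4,\\[2pt]-(\kappa-3)/2,&\kappa\ge4.\end{cases} \tag{12}
$$

*Proof.* For $r=e^{z\hat\sigma^2}$ with $z>0$, shifting the Gaussian variable gives

$$
m_k(r)=\frac{e^{(\kappa-z^2/2)\hat\sigma^2}}{\sqrt{2\pi}\,\hat\sigma}\int_{\mathbb R}\mathsf E\min(1,\mathcal Ee^x)^k\,e^{-zx-x^2/(2\hat\sigma^2)}\,dx .
$$

The expectation is comparable to $\min(1,e^x)^k$. For $0<z<k$, the integral therefore tends locally uniformly to $k\Gamma(1+z)/[z(k-z)]$. For $z\ge k$, its logarithm is $(z-k)^2\hat\sigma^2/2+o(\hat\sigma^2)$. Hence, locally uniformly in $z>0$,

$$
\hat\sigma^{-2}\ln m_k(r)\to\kappa-g_k(z),\qquad g_k(z)=\tfrac12\big[z^2-(z-k)_+^2\big].
$$

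It follows that $\hat\sigma^{-2}\ln w\to z_*$, where $g_2(z_*)=\kappa$. Explicitly, $z_*=\sqrt{2\kappa}$ for $\kappa\le2$, and $z_*=1+\kappa/2$ for $\kappa\ge2$.

If $\kappa<2$, then $\Lambda=m_3(w)/m_2(w)\to3(2-z_*)/[2(3-z_*)]>0$. If $\kappa>2$, then $\hat\sigma^{-2}\ln\Lambda\to\kappa-g_3(z_*)$, which is the right side of (12). Theorem 2 transfers both statements to $\Delta$.

If $\kappa<\frac12$, then $T/w=m_1(w)/m_2(w)$ has a finite limit, so $\eta\ge(w/T)^2$ stays away from zero. If $\kappa>\frac12$, then $\hat\sigma^{-2}\ln T\to\kappa+\frac12>z_*$, so $\eta\to0$. Now apply Theorem 3. ∎

The thresholds $\frac12$ and $2$ are those of the law of large numbers and the central limit theorem for sums of random exponentials (Bovier et al., 2002; Ben Arous et al., 2005). The corollary establishes them pointwise for the current and adds the exact rate exponent.

A plateau is therefore not evidence of a Gaussian front. To leading exponential order, the front needs the fourth power of the number of captures that suffices for the plateau. The ordinary skewness of the transit time is not a valid test either. It is of order $e^{(3-\kappa)\hat\sigma^2/2}$ and diverges for $2<\kappa<3$, although the current becomes Gaussian in that range.

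## 7. Frequency dependence of conductivity

Let $v=\mu_0E$. For a uniform carrier concentration, Section 3 gives $\hat j=(vs/\Phi_0)\hat n$. The complex mobility, to which the conductivity is proportional, is therefore

$$
\mu(\omega)=\mu_0\,\frac{i\omega}{\Phi_0(i\omega)}.
$$

For truncated Lévy statistics this reduces to the dependence $(\gamma+i\omega)^{1-\alpha}$ found by Sibatov and Uchaikin (2010). In general, (1) shows that $\varphi(i\omega)$ is the root with nonnegative real part of

$$
\varphi+\frac{D}{vL}\varphi^2=\frac{i\omega L}{E\mu(\omega)} .
$$

Theorem 2 and Lemma 4 give the first of the following relations. The second follows from $\int\chi(\xi)(1-\cos\xi y)\,d\xi\asymp\min(1,y)^2$.

$$
\Delta\asymp A(w)+|B(w)|,\qquad \eta\asymp\int\chi(\xi)\operatorname{Re}\varphi(i\xi/T)\,d\xi .
$$

The constants are independent of the material. Thus the mobility on the two octaves $1/w\le\omega\le4/w$ determines, up to a bounded factor, how far the transient is from Gaussian. The octave $1/T\le\omega\le2/T$ determines the plateau parameter in the same sense. Neither relation requires the density of states to be reconstructed.

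## 8. Conclusion

For an arbitrary density of states the transient current is monotone, and its approach to normal transport is governed by two numbers. A plateau forms exactly when $\eta\to0$. A Gaussian front forms exactly when $\Lambda\to0$, with an error of order $\Lambda$. The two stages occur together for exponentially truncated Lévy statistics and are widely separated for Gaussian disorder.

The results concern homogeneous samples with independent captures and no space charge. Theorems 2 and 3 require (LC), and so do not cover a sharp cutoff of the waiting times. The constant $c$ in (7) comes from a compactness argument, and we have not evaluated it.
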